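\documentclass[leqno]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Hk}{{\cH_k}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\Lloc}{L^2_{\mathrm{loc}}(\mu)}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\re}{Re}

\title{Short proofs of the model and density theorems\\
for generalized de Branges-Rovnyak spaces}
\author{Claude}
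\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a reproducing kernel and $b$ a contractive row multiplier of $\Hk$.
Aleman and Dahlin gave a model of Sz.-Nagy-Foia\c{s} type for the space
$\Hk(b)$ with kernel $k(1-bb^*)$, and used it to approximate by kernels and by
polynomials. We obtain the model, without their injectivity hypothesis, by
adjoining one entry to the row $b$ and completing a square. We then show that
their density theorems for sub-Bergman spaces need no model. They follow from
the Pythagorean theorem in $L^2(\mu)$ and the fact that local limits of
analytic functions are analytic. This covers the conjecture of Gu, Hwang, Lee
and Park, for which we also give a constructive proof by averaging Taylor
polynomials.
\end{abstract}

\section{Introduction}
The Hilbert spaces $\cH(b)$ with reproducing kernel
\begin{equation}\label{classical}
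  \frac{1-b(z)b(w)^*}{1-z\overline w},\quad z,w\in\bD,
\end{equation}
where $b$ is an analytic row-contraction on the unit disc $\bD$, go back to de
Branges and Rovnyak \cite{dBR}. For scalar $b$, Sarason \cite{Sarason} showed
that the polynomials are a dense subset of $\cH(b)$ exactly when $b$ is not an
extreme point of the unit ball of $H^\infty$. Zhu \cite{Zhu} introduced the
\emph{sub-Bergman spaces} by squaring the denominator in \eqref{classical},
and Chu \cite{Chu} found that there the polynomials are dense for every
non-constant scalar $b$.

Aleman and Dahlin \cite{AD} placed these results in a common frame, that of
the spaces $\Hk(b)$ with kernel $k(x,y)(1-b(x)b(y)^*)$, where $k$ is an
arbitrary reproducing kernel. Their main result is a model which identifies
$\Hk(b)$ with the orthogonal complement of a graph. From it they deduce a
general approximation theorem, then the density of the kernels $k_y$ in
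weighted sub-Bergman spaces, and then the density of polynomials in the
standard cases on the ball. The last step settles a conjecture of Gu, Hwang,
Lee and Park \cite{GHLP}, namely that polynomials are dense in the space with
kernel
\begin{equation}\label{conjecture}
  \frac{(1-b(z)b(w)^*)^m}{(1-z\overline w)^\beta},
  \qquad m\in\bN,\quad 1\le m<\beta .
\end{equation}
This note simplifies both parts of their work:
\begin{enumerate}[label=\arabic*)]
\item the model,
\item the density theorems in the Bergman setting.
\end{enumerate}

\noindent 1) The proof in \cite{AD} computes the projection onto the graph,
shows that the projected kernels span its complement, and evaluates their Gram
matrix. Two earlier arguments can be adapted to the same end. For the Hardy
space, Aleman and Malman \cite[\S2.1]{AM} turn the complement into an
auxiliary function space and exhibit its reproducing kernel. For an injective
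contraction, Timotin \cite[\S4]{Timotin} combines the unitarity of the Julia
operator with the description of the space as the range of a defect operator.

All three proofs work by producing vectors in the complement. Our proof of
Theorem \ref{model} needs no formula for such vectors, and no projection,
auxiliary space or operator square root. A function $f$ lies in the unit ball
of $\Hk(b)$ precisely when the row $(M_b,f)$ is a contraction, and completing
a square in this condition gives the model. The ingredients are classical.
Adjoining an entry to $b$ is a familiar device, and the resulting formula
\eqref{sup} is the original definition of the norm in \cite{dBR}; see
\cite{BB} for the equivalence of the usual definitions. The model is also a
geometric form of the relation between the complementary spaces of a
contraction and of its adjoint \cite[Chapter I]{Sarason}. The earlier proofs
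are already short, so the saving here is one of a few steps and prerequisites.

\medskip
\noindent 2) The larger saving is in the applications. We prove the density
theorems for sub-Bergman spaces without the model, the completion on which it
is built, or the general approximation theorem. One lemma handles kernels and
polynomials alike, so the multiplier arguments of \cite[\S5.1]{AD} also
disappear. We start from the well-known splitting of $I-M_bM_b^*$ into a
Toeplitz part and a Hankel part. Luo and Shen \cite{LS}, for example, obtain
range inclusions from it by discarding the Hankel part. We keep that part,
and observe that in the relevant limit it is both analytic and orthogonal to
the analytic functions. This also avoids the equivalence of norms between
Zhu's two sub-Bergman spaces on the disc, which underlies \cite{Chu} and,
through it, the recent proof of the density of the kernels in
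\cite[Theorem 2.6]{KMS}.

\medskip
Section 2 collects notation and standard facts. The model is proved in Section
3 and the general approximation theorem in Section 4. Section 5, which is
independent of these two, treats weighted sub-Bergman spaces. Section 6 deals
with the kernels \eqref{conjecture} and their analogues on the ball, and ends
with a separate constructive argument on the disc.

\section{Preliminaries}

\subsection{Reproducing kernels}\label{kernels}
We write $s\gg0$ if $s$ is a positive semi-definite kernel on a set $\cX$. The
associated Hilbert space is $\cH_s$, and $s_y=s(\cdot,y)$. We need two facts
from Aronszajn's theory \cite{Aronszajn}.

\begin{lemma}\label{basic}
Let $s,t\gg0$ on $\cX$.
\begin{enumerate}[label=(\roman*)]
\item A function $f$ lies in the closed unit ball of $\cH_s$ if and only if
$s(x,y)-f(x)\overline{f(y)}\gg0$.
\item The map $f\otimes g\mapsto fg$ extends to a contraction of
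$\cH_s\otimes\cH_t$ onto $\cH_{st}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The positivity in (i) says that $s_y\mapsto\overline{f(y)}$ extends to a
linear functional of norm at most one on $\cH_s$, so (i) is the Riesz
representation theorem. The map in (ii) is the adjoint of the isometry
determined by $s_yt_y\mapsto s_y\otimes t_y$.
\end{proof}

Fix $k\gg0$ and put $\cE=\Hk\otimes\ell^2$. Let $b$ be a row-vector valued
function for which $M_bh=bh$ is a contraction from $\cE$ to $\Hk$. Then
$M_b^*k_y=b(y)^*k_y$, and $\Hk(b)$ is defined as the space with kernel
\[
  k^b(x,y)=k(x,y)(1-b(x)b(y)^*)=\la(I-M_bM_b^*)k_y,k_x\ra .
\]
Since $k-k^b\gg0$, Lemma \ref{basic} (i) gives $\Hk(b)\subset\Hk$. The norm
and inner product of $\Hk(b)$ carry the subscript $b$, and we set
$\|f\|_b=\infty$ for $f\notin\Hk(b)$. Those of $\Hk$ and $\cE$ carry no
subscript.

\subsection{Weighted Bergman spaces}\label{bergman}
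Let $\Omega$ be a domain in $\bC^d$ and let $V$ be Lebesgue measure. As in
\cite[\S5]{AD}, we consider positive Borel measures $\mu$ on $\Omega$ such
that on each compact $K\subset\Omega$
\begin{equation}\label{measure}
  \mu|K\ge c(K)V|K,\qquad c(K)>0 .
\end{equation}
By the mean value inequality, for each compact $K\subset\Omega$ there are a
compact $K'\subset\Omega$ and a constant $C$ such that
\begin{equation}\label{meanvalue}
  \sup_{z\in K}\|h(z)\|^2\le C\int_{K'}\|h(z)\|^2d\mu(z)
\end{equation}
for all analytic $h$ with values in $\bC$ or $\ell^2$. Hence a limit in
$\Lloc$ of analytic functions agrees $\mu$-a.e.\ with an analytic function.

In particular, the analytic functions in $L^2(\mu)$ form a reproducing kernel
Hilbert space $\Hk=L^2_a(\mu)$, and $\cE$ is the closed subspace of analytic
functions in $L^2(\mu,\ell^2)$. Let $P$ be the orthogonal projection onto
$\cE$. Every analytic row-contraction $b$ on $\Omega$ is a contractive
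multiplier from $\cE$ to $\Hk$, and $M_b^*h=P(b^*h)$.

On the unit ball $\bB_d$, the space with kernel $(1-\la z,w\ra)^{-\beta}$ is
denoted by $\cH_\beta$. The monomials form an orthogonal basis in it. For
$\beta>d$ it equals $L^2_a(\mu)$, where $d\mu$ is a constant multiple of
$(1-|z|^2)^{\beta-d-1}dV$.

\section{The model for $\Hk(b)$}
Let $k$ and $b$ be as in \S\ref{kernels}. The formula
\[
  \|h\|_\Delta^2=\|h\|^2-\|bh\|^2,\quad h\in\cE,
\]
defines a Hilbertian seminorm. Let $\cL_\Delta$ be the Hilbert space obtained
from $\cE$ by factoring out the null vectors and completing, and set
\[
  \cM=\{(bh,h):h\in\cE\}\subset\Hk\oplus\cL_\Delta .
\]
The following is the main result of \cite{AD}. It is assumed there that
$\Delta=(I-M_b^*M_b)^{1/2}$ is injective, that is, that $\|\cdot\|_\Delta$ is
a norm. We do not need this.

\begin{theorem}\label{model}
The map $J(f,g)=f$ is unitary from $\cM^\perp$ onto $\Hk(b)$. Thus each
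$f\in\Hk(b)$ determines exactly one $g\in\cL_\Delta$ with $(f,g)\perp\cM$, and
$\|f\|_b^2=\|f\|^2+\|g\|_\Delta^2$.
\end{theorem}
\begin{proof}
Given $f\in\Hk$, define $R:\cE\oplus\bC\to\Hk$ by $R(h,\lambda)=bh+\lambda f$.
Then
\[
  \la(I-RR^*)k_y,k_x\ra=k^b(x,y)-f(x)\overline{f(y)} .
\]
By Lemma \ref{basic} (i), $\|f\|_b\le1$ if and only if $R$ is a contraction,
that is, if and only if $\|f+bh\|^2\le\|h\|^2+1$ for all $h\in\cE$. Rescaling
$f$ gives
\begin{equation}\label{sup}
\begin{split}
  \|f\|_b^2&=\sup_{h\in\cE}\big(\|f+bh\|^2-\|h\|^2\big)\\
  &=\|f\|^2+\sup_{h\in\cE}\big(2\re\la bh,f\ra-\|h\|_\Delta^2\big).
\end{split}
\end{equation}
Now $(f,g)\perp\cM$ means that
\begin{equation}\label{orth}
  \la bh,f\ra=-\la h,g\ra_\Delta,\quad h\in\cE .
\end{equation}
In that case the last bracket in \eqref{sup} equals
$\|g\|_\Delta^2-\|h+g\|_\Delta^2$. Its supremum is $\|g\|_\Delta^2$, because
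$\cE$ is dense in $\cL_\Delta$. So $J$ is an isometry into $\Hk(b)$.
Conversely, if $f\in\Hk(b)$, then \eqref{sup} shows that $h\mapsto\la bh,f\ra$
is bounded on $\{\|h\|_\Delta\le1\}$, and the Riesz representation theorem
provides $g$ with \eqref{orth}. So $J$ is onto.
\end{proof}

\section{Approximation by kernels}
Assume in this section that for each $y\in\cX$ there is $c_y>0$ with
\begin{equation}\label{evaluation}
  |b(y)h(y)|\le c_y\|h\|_\Delta,\quad h\in\cE .
\end{equation}
This holds, in particular, if point evaluations are continuous on
$\cL_\Delta$. If $\|h\|_\Delta=0$, then \eqref{evaluation} gives
$\|h\|=\|bh\|=0$, so $\cE$ is a subspace of $\cL_\Delta$. By continuity, $bg$
is a well-defined function on $\cX$ for every $g\in\cL_\Delta$.

\begin{theorem}\label{general}
Under assumption \eqref{evaluation}, all $k_y$ belong to $\Hk(b)$. Their span
is dense if and only if every $g\in\cL_\Delta$ with $bg\in\Hk$ lies in the
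subspace $\cE$.
\end{theorem}
\begin{proof}
The bounded functional $(f,g)\mapsto f(y)-(bg)(y)$ on $\Hk\oplus\cL_\Delta$
vanishes on $\cM$. It is therefore represented by a vector of $\cM^\perp$,
and the first coordinate of that vector is $k_y$. These vectors span a dense
subspace of $\cM^\perp$ exactly when the common null space of the functionals,
which is $\{(bg,g):g\in\cL_\Delta,\ bg\in\Hk\}$, equals $\cM$. Now apply $J$.
\end{proof}

\begin{remark}
Sufficiency is the general approximation theorem of \cite[\S4]{AD}. The proof
above is theirs, arranged so that it gives necessity too.
\end{remark}

\section{Density in weighted sub-Bergman spaces}
Let $\Hk=L^2_a(\mu)$, where $\mu$ satisfies \eqref{measure}, and let $b$ be an
analytic row-contraction on $\Omega$ with $\|b(z_0)\|<1$ at some point $z_0$.
By the maximum principle, the continuous function
$\delta(z)=(1-\|b(z)\|^2)^{1/2}$ is strictly positive on $\Omega$.

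Put $\cS=\Span\{k_y:y\in\Omega\}$ and $A=I-M_bM_b^*$. Since $Ak_y=k^b_y$, the
set $A\cS$ is dense in $\Hk(b)$, and the reproducing property gives
\begin{equation}\label{pairing}
  \la Ah,\varphi\ra_b=\la h,\varphi\ra,\quad h\in\cS,\ \varphi\in\Hk(b).
\end{equation}
In this notation, Lemma \ref{basic} (i) says that $\varphi\in\Hk$ belongs to
$\Hk(b)$ as soon as
\begin{equation}\label{member}
  |\la h,\varphi\ra|\le C\|Ah\|_b,\quad h\in\cS .
\end{equation}

\begin{lemma}\label{key}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each compact $K\subset\Omega$ there is $C_K$ with
$\sup_K|h|\le C_K\|Ah\|_b$ for all $h\in\cS$.
\item If $h_n\in\cS$ tend to $0$ pointwise and $Ah_n\to f$ in $\Hk(b)$, then
$f=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{pairing} and the Pythagorean theorem in $L^2(\mu,\ell^2)$,
\begin{equation}\label{pythagoras}
  \|Ah\|_b^2=\|h\|^2-\|P(b^*h)\|^2=\|\delta h\|^2+\|(I-P)(b^*h)\|^2,
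\end{equation}
where the norms without subscript are $L^2$-norms with respect to $\mu$. As
$\delta$ is bounded below on compact sets, (i) follows from \eqref{meanvalue}.

In (ii), \eqref{pythagoras} shows that $\delta h_n$ and $u_n=(I-P)(b^*h_n)$
are Cauchy sequences in $L^2$. The first tends to $0$ pointwise, hence in
norm, so $b^*h_n\to0$ in $\Lloc$. The second has a limit $u\perp\cE$. The
analytic functions $P(b^*h_n)=b^*h_n-u_n$ then converge to $-u$ in $\Lloc$,
so $u$ is analytic. Thus $u\in\cE\cap\cE^\perp=\{0\}$, and \eqref{pythagoras}
gives $\|f\|_b=0$.
\end{proof}

\begin{theorem}\label{bergman-dense}
The kernels $k_y$, $y\in\Omega$, belong to $\Hk(b)$ and span a dense subspace.
\end{theorem}
\begin{proof}
By Lemma \ref{key} (i), $\varphi=k_y$ satisfies \eqref{member}. Suppose that
$f$ is orthogonal in $\Hk(b)$ to every $k_y$, and choose $h_n\in\cS$ with
$Ah_n\to f$. By \eqref{pairing}, $h_n(y)=\la Ah_n,k_y\ra_b\to0$ for all $y$.
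Hence $f=0$ by Lemma \ref{key} (ii).
\end{proof}

\subsection{Polynomials on the unit ball}
Here we replace point values by Taylor coefficients.

\begin{corollary}\label{ball}
Let $\beta>d$ and let $b$ be an analytic row-contraction on $\bB_d$ with
$\|b(0)\|<1$. Then the polynomials are contained and dense in $\cH_\beta(b)$.
\end{corollary}
\begin{proof}
We have $\la h,z^\alpha\ra=\|z^\alpha\|^2\,\partial^\alpha h(0)/\alpha!$. By
Lemma \ref{key} (i) and the Cauchy estimates, $\varphi=z^\alpha$ satisfies
\eqref{member}. Suppose that $f$ is orthogonal in $\cH_\beta(b)$ to all
monomials, and choose $h_n\in\cS$ with $Ah_n\to f$. By Lemma \ref{key} (i),
$(h_n)$ converges locally uniformly. All Taylor coefficients of the limit
vanish, because $\la h_n,z^\alpha\ra=\la Ah_n,z^\alpha\ra_b\to0$. Hence $f=0$
by Lemma \ref{key} (ii).
\end{proof}

\begin{remark}
The further assertion in \cite[\S5.1]{AD}, that $be\in\cH_\beta(b)$ for
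$e\in\ell^2$, also follows from \eqref{member}. Indeed,
$\la h,be\ra=\la P(b^*h)(0),e\ra_{\ell^2}$. Applying \eqref{meanvalue} to
$P(b^*h)=b^*h-(I-P)(b^*h)$ and using \eqref{pythagoras}, we bound this by
$C\|Ah\|_b$.
\end{remark}

\section{Polynomials in the higher order spaces}
The passage to higher order is made, as in \cite{AD}, by factoring the kernel.
The case $d=1$ of the next result contains the conjecture from \cite{GHLP}.

\begin{corollary}\label{higher}
Let $d,m\ge1$ be integers, let $\beta>md$, and let $b$ be an analytic
row-contraction on $\bB_d$ with $\|b(0)\|<1$. Then the polynomials are
contained and dense in the space with kernel
\[
  \frac{(1-b(z)b(w)^*)^m}{(1-\la z,w\ra)^\beta}.
\]
\end{corollary}
\begin{proof}
By Lemma \ref{basic} (ii), multiplication maps the $m$-th tensor power of
$\cH_{\beta/m}(b)$ continuously onto this space. By Corollary \ref{ball},
finite sums of tensor products of polynomials are dense in the tensor power,
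and their images are exactly the polynomials.
\end{proof}

\subsection{A constructive proof on the disc}
When $d=1$, Section 5 can be replaced by an explicit approximation. The choice
$t(z,w)=(1-z\overline w)^{1-\beta}$, $\beta>1$, in the following proposition
gives Corollary \ref{ball} on the disc, and with it the conjecture.

\begin{proposition}\label{fejer}
Let $t(z,w)=\sum_{n\ge0}a_n(z\overline w)^n$ converge on $\bD\times\bD$, with
$a_n>0$ and $\sum a_n=\infty$. Let $s$ be the kernel \eqref{classical}, with
$\|b(0)\|<1$. Then the polynomials are contained and dense in $\cH_{st}$.
\end{proposition}
\begin{proof}
The backward shift $Lf=(f-f(0))/z$ is a contraction on $\cH_s=\cH(b)$
\cite{dBR}. This can be read off from \eqref{sup} with $\Hk=H^2$, since
$Lf+bh=L(f+b\,zh)$ gives
\[
  \|Lf+bh\|^2-\|h\|^2\le\|f+b\,zh\|^2-\|zh\|^2 .
\]
The monomials form an orthogonal basis of $\cH_t$, with
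$\|z^n\|_{\cH_t}^2=1/a_n$. By Lemma \ref{basic} (ii), the functions $z^jf$,
where $j\ge0$ and $f\in\cH(b)$, span a dense subspace of $\cH_{st}$. This
subspace contains $f(0)z^j=z^jf-z^{j+1}Lf$. Taking $f=s_0$, for which
$f(0)=1-\|b(0)\|^2\ne0$, we see that it contains all polynomials.

It remains to approximate $z^jf$. Since $f-z^nL^nf$ is a Taylor polynomial of
$f$, the average
\[
  p_N=\frac1{\sigma_N}\sum_{n=1}^Na_{j+n}\,z^j(f-z^nL^nf),
  \qquad \sigma_N=\sum_{n=1}^Na_{j+n},
\]
is a polynomial. By Lemma \ref{basic} (ii) and orthogonality in
$\cH_s\otimes\cH_t$,
\begin{align*}
  \|z^jf-p_N\|_{\cH_{st}}^2
  &\le\frac1{\sigma_N^2}\Big\|\sum_{n=1}^Na_{j+n}\,L^nf\otimes z^{j+n}\Big\|^2\\
  &=\frac1{\sigma_N^2}\sum_{n=1}^Na_{j+n}\|L^nf\|_b^2
  \le\frac{\|f\|_b^2}{\sigma_N},
\end{align*}
which tends to $0$ as $N\to\infty$.
\end{proof}

\begin{remark}
For $a_n=1$ and $j=0$, the $p_N$ are the Fej\'er means of $f\in\cH(b)$. They
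therefore converge to $f$ in the sub-Bergman space $\cH_2(b)$, with error at
most $N^{-1/2}\|f\|_{\cH(b)}$. In $\cH(b)$ itself they can be unbounded, even
when $b$ is not an extreme point \cite{EFKMR}.
\end{remark}

\end{document}
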